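\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Complex caloric polynomials and formation of vacuum
in the quantum Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct solutions of the quantum Navier-Stokes equations, with
viscosity $\nu>0$ and capillarity $\kappa$, which start from smooth data
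with positive density and reach vacuum in finite time. They exist in every
dimension if $\nu^2/\kappa$ is below an absolute constant, and for every
$\nu^2/\kappa<1$ if the dimension is large. For $\nu^2/\kappa>1$ there are
no solutions of this kind. The vacuum point comes, through the Cole-Hopf
transformation, from a zero of a complex caloric polynomial.
\end{abstract}

\section{Introduction}

Pol\'a\v cik and \v Sver\'ak \cite{PS} studied the viscous Burgers equation
with a complex-valued unknown. The Cole-Hopf transformation turns its
singularities into zeros of a complex solution of the heat equation. No
maximum principle keeps such a solution away from zero, and so smooth data
can blow up. Here we apply this mechanism to a system whose unknowns are
real, the quantum Navier-Stokes equations
\begin{equation}\label{QNS}
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla p(\rho)
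 =2\nu\dv(\rho Du)+\kappa\dv(\rho\nabla^2\log\rho)
\end{aligned}
\end{equation}
in $\R^n$, $n\ge1$. The unknowns are the density $\rho$ and the velocity
$u$, whose symmetric gradient is $Du$. The constants $\nu$ and $\kappa$ are
positive, and $p(\rho)=A\rho^\gamma$ with $A\ge0$, $\gamma\ge1$. The last
term in \eqref{QNS} is the Bohm force
$2\kappa\rho\nabla(\Delta\sqrt\rho/\sqrt\rho)$. The system was derived from
quantum kinetic theory in \cite{BM}. It is also the Navier-Stokes-Korteweg
system with capillarity coefficient $\kappa/\rho$.

The basic regularity question for \eqref{QNS} is whether a density which is
initially positive can vanish in finite time. What is known depends on the
roots of
\begin{equation}\label{roots}
c^2-2\nu c+\kappa=0 .
\end{equation}
If $\kappa\le\nu^2$ the roots are real, and the effective velocities
$u+c\nabla\log\rho$ satisfy real parabolic equations (see \cite{J,AS} for
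these changes of variables). In this range, global solutions with large
data and without vacuum were obtained on the line by Charve and Haspot
\cite{CH} and by Burtea and Haspot \cite{BH}. The large-data results in
higher dimensions, such as \cite{H,GHMZ}, rest on the same structure. In
the dispersive range $\kappa>\nu^2$ one has global weak solutions, which
are allowed to contain vacuum \cite{GJV,J,LV}, and smooth solutions for
short times or small data \cite{DD,CD}. This range includes all parameters
of the viscous quantum hydrodynamic model for semiconductors. To our
knowledge it has remained open, even for $n=1$, whether vacuum can form
there.

We show that it can. There are smooth initial data, with positive density
and equal to $(\rho,u)=(1,0)$ outside a compact set, for which
\[
\rho(x,t)\asymp\min\{1,(T-t+|x|^2)^{a/2}\},\qquad
\sup_x|u(x,t)|\asymp(T-t)^{-1/2}
\]
as $t$ approaches a finite time $T$. The exponent $a$ is close to $4$, see
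Theorem~\ref{main}. Such data exist in every dimension if
$\nu\le\delta_0\sqrt\kappa$, where $\delta_0$ is an absolute constant. They
exist for every pair with $\kappa>\nu^2$ if the dimension is large enough.
For $\kappa<\nu^2$, on the other hand, irrotational solutions with bounded
density never reach vacuum (Proposition~\ref{novac}). Thus $\kappa=\nu^2$
is the exact threshold when all dimensions are considered together. For a
fixed dimension such as $n=1,2,3$, we do not decide what happens when
$\nu/\sqrt\kappa$ is below $1$ but not small.

The starting point is that the effective velocity still makes sense when
the roots of \eqref{roots} are not real. It then solves a complex viscous
Burgers equation with an additional coupling term, and the density plays
the role of $|v|^2$, where $v$ is the Cole-Hopf transform
(Section~\ref{sec2}). As in \cite{PS}, we look for a singularity at a zero
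of $v$, and we take for $v$ the radial caloric polynomial of degree two.
The coupling term has the same scaling as the rest of the equation, so it
does not become negligible near the singularity. We prove instead that its
effect is of size $\nu/\sqrt{\kappa n}$, and obtain an exact self-similar
solution of the pressureless system (Section~\ref{sec3}). In
Section~\ref{sec4} we localize this solution and restore the pressure.

For $\nu=0$, the Madelung transformation relates \eqref{QNS} to a
Schr\"odinger equation, and it is known that vacuum can appear, see
\cite{CDS,Au}. A complex combination of velocity and density gradient was
used for the inviscid equations in \cite{BDD}. For $\kappa=0$ and constant
viscosity, vacuum cannot appear on the line \cite{HS}. The singularities
known in three dimensions \cite{MRRS} are implosions, in which the density
becomes infinite. Similarity solutions of a complex Burgers equation are
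applied to a different real flow problem in \cite{MGD}.

\section{Complex effective velocity and the Cole-Hopf
transformation}\label{sec2}

Let $u$ and $\ell$ be real curl-free vector fields and let $P$ be a real
function. We write $\cD=\Delta+\ell\cdot\nabla$ and consider the equations
\begin{equation}\label{pair}
\ell_t+\nabla(\dv u+u\cdot\ell)=0,\qquad
u_t+u\cdot\nabla u+P\ell=2\nu\cD u+\kappa\cD\ell .
\end{equation}
If $\ell=\nabla\log\rho$ and $P=p'(\rho)$, then the continuity equation
reads
\begin{equation}\label{cont}
(\log\rho)_t+\dv u+u\cdot\ell=0,
\end{equation}
and the first equation in \eqref{pair} is its gradient. Given \eqref{cont},
the second equation in \eqref{pair} is the momentum equation divided by
$\rho$.

\begin{lemma}\label{eff}
Let $c,c'$ be the roots of \eqref{roots}. If \eqref{pair} holds, then
$w=u+c\ell$ satisfies
\begin{equation}\label{weq}
w_t+(u-c'\ell)\cdot\nabla w=c'\Delta w-P\ell .
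\end{equation}
If $c$ is not real, then \eqref{weq} implies \eqref{pair}.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the differences between the left and right sides of the
two equations \eqref{pair}. As the fields are curl-free,
$e_1=\ell_t+u\cdot\nabla\ell+\cD u$. Using $2\nu-c=c'$ and $\kappa=cc'$ we
get
\[
e_2+ce_1=w_t+u\cdot\nabla w+P\ell-c'\cD w .
\]
Both statements follow, since $e_1$ and $e_2$ are real.
\end{proof}

The computation is valid in the sense of distributions if $u$, $\ell$,
their spatial gradients and $P$ are continuous.

In the rest of this section and in Sections~\ref{sec3} and \ref{sec4} we
assume $\kappa>\nu^2$. Passing to $\rho(x,t/\sqrt\kappa)$ and
$\kappa^{-1/2}u(x,t/\sqrt\kappa)$ replaces $(\nu,\kappa,A)$ by
$(\nu/\sqrt\kappa,1,A/\kappa)$. So we may take $\kappa=1$, and then
\[
c=e^{i\phi}=\nu+i\sigma,\qquad c'=\bar c,\qquad 0<\phi<\pi/2 .
\]
The complex field $w$ determines both real fields:
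\begin{equation}\label{ul}
\ell=\sigma^{-1}\Im w,\qquad u=\Re w-\nu\ell .
\end{equation}
Equation \eqref{weq} becomes
\begin{equation}\label{B}
w_t+B(w)\cdot\nabla w=\bar c\,\Delta w-P\ell,\qquad
B(w)=\frac i\sigma\,(\bar c\,w-\nu\bar w).
\end{equation}
It is parabolic, because $\Re\bar c=\nu>0$.

Suppose for a moment that we drop the pressure and the term $\nu\bar w$.
What remains is a complex Burgers equation. The Cole-Hopf transformation
$w=2i\sigma\nabla v/v$ reduces it to $v_t=\bar c\,\Delta v$, and
$\ell=\nabla\log|v|^2$. The caloric polynomial
\begin{equation}\label{poly}
v=|x|^2+2n\bar c\,t
\end{equation}
vanishes only at $(x,t)=(0,0)$, precisely because $c$ is not real. This
will be our model of a vacuum point.

\section{Self-similar solutions}\label{sec3}

For $t<0$ let $\tau=-t$ and $y=x/\sqrt\tau$. The field $\tau^{-1/2}W(y)$
solves \eqref{B} with $P=0$ if
\begin{equation}\label{prof}
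\tfrac12W+\tfrac12y\cdot\nabla W+B(W)\cdot\nabla W=\bar c\,\Delta W .
\end{equation}
We put $N=n/2$ and look for $W$ in the form
\begin{equation}\label{ansatz}
W(y)=i\sigma c\,f(z)\,y,\qquad z=c|y|^2/4 .
\end{equation}
Then $B(W)=-(f+\nu\bar c\bar f)y$. Moreover
$y\cdot\nabla(fy)=(f+2zf')y$ and $\Delta(fy)=c(zf''+(N+1)f')y$. Hence
\eqref{prof} is the equation
\begin{equation}\label{ode}
\big(zf'+(N-z)f+zf^2\big)'=-\nu\bar c\,\bar f\,(f+2zf')
\end{equation}
on the ray $\arg z=\phi$. The polynomial \eqref{poly} corresponds to
$f_0=1/(z-N)$, for which $zf_0'+(N-z)f_0+zf_0^2=-1$.

We solve \eqref{ode} in a sector which comes close to the pole of $f_0$.
Fix $\phi_0\in(0,\pi/2)$ and assume $\phi\ge\phi_0$. In this section the
constants in $\lesssim$ and $\asymp$ depend only on $\phi_0$. In particular
they do not depend on $n$. Let
\[
\epsilon=\frac{\phi_0}{2\sqrt n},\qquad \omega=e^{i\epsilon},\qquad
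\Sigma=\{re^{i\theta}:\ r\ge0,\ \epsilon\le\theta\le2\phi-\epsilon\}.
\]
The sector $\Sigma$ is convex, and it is invariant under the reflection
$z\mapsto c^2\bar z$ in the ray $\arg z=\phi$. If $f$ is holomorphic inside
$\Sigma$, so is $f^\#(z)=\overline{f(c^2\bar z)}$, and $f^\#=\bar f$ on
that ray. Put
\[
d(z)=|z-N|,\qquad d^\#(z)=d(c^2\bar z)=|z-c^2N| .
\]
In $\Sigma$ we have $d,d^\#\ge N\sin\epsilon$, $d+d^\#\ge2\sigma N$ and
$|z|\le d+N$. Therefore
\begin{equation}\label{geom}
\min\{d,d^\#\}\gtrsim\sqrt N,\qquad |z|\lesssim d^2,\qquad
\max\{d,d^\#\}\gtrsim|z|+N .
\end{equation}

\begin{lemma}\label{stein}
Let $(M,j)$ be $(N,1)$ or $(N+1,0)$. Let $b$ be continuous in $\Sigma$ and
holomorphic inside, and assume
\begin{equation}\label{solv}
|b|\le d^{\,j+1},\qquad
\int_0^{\omega\infty}\zeta^{M-1}e^{-\zeta}b(\zeta)\,d\zeta=0 .
\end{equation}
Then the solution
\begin{equation}\label{psi}
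\psi(z)=z^{-M}e^z\int_0^z\zeta^{M-1}e^{-\zeta}b(\zeta)\,d\zeta
=\int_0^1s^{M-1}e^{(1-s)z}b(sz)\,ds
\end{equation}
of $z\psi'+(M-z)\psi=b$ satisfies $|\psi|\lesssim d^{\,j}$ in $\Sigma$.
\end{lemma}

\begin{proof}
The function $\eta=\psi/(z-N)^j$ is continuous in $\Sigma$ and holomorphic
inside. By the differential equation, $\eta'$ is continuous in
$\Sigma\setminus\{0\}$. We bound $\eta$ at infinity and on the two boundary
rays.

By \eqref{solv} and Cauchy's theorem,
\begin{equation}\label{tail}
\psi(z)=-\omega\int_0^\infty\Big(\frac\zeta z\Big)^Me^{-s\omega}\,
\frac{b(\zeta)}\zeta\,ds,\qquad \zeta=z+s\omega .
\end{equation}
For $|z|\ge1$ we have $\sin2\epsilon\le|\zeta/z|\le1+s$, and $\zeta/z\to1$
as $z\to\infty$ for each $s$. Dominated convergence, with $n$ fixed, gives
$\limsup_{z\to\infty}|\eta|\le1/\cos\epsilon\le\sqrt2$.

Next let $z$ lie on the lower ray $\arg z=\epsilon$, with $\Re z=x>0$. At
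the point of this ray with real part $t$ we have
$d^2=(t-N)^2+t^2\tan^2\epsilon$. Together with \eqref{geom} this gives
$d\asymp D(t):=|t-M|+\sqrt M$. Put $G(t)=t^Me^{-t}$. Let $J=(0,x)$ if
$x\le M$, and $J=(x,\infty)$ if $x>M$. By \eqref{psi} in the first case and
\eqref{tail} in the second,
\begin{equation}\label{lower}
|\psi(z)|\lesssim\frac1{G(x)}\int_JG(t)D(t)^{j+1}\,\frac{dt}t .
\end{equation}
For $t=xe^s\in J$ we have $(x-M)(e^s-1)\ge0$, and so
$G(t)\le G(x)e^{M(1+s-e^s)}$. By Stirling's formula,
\[
\int_JG\,\frac{dt}t\le G(x)\,e^MM^{-M}\Gamma(M)\lesssim\frac{G(x)}{\sqrt M}.
\]
The function $G$ is monotone on $J$, with $|G'|=|t-M|G/t$. Hence
\[
\int_J|t-M|\,G\,\frac{dt}t=G(x),\qquad
\int_J(t-M)^2G\,\frac{dt}t=|x-M|\,G(x)+\int_JG\,dt .
\]
Since $t\le|t-M|+M$, the last integral is $\lesssim\sqrt M\,G(x)$. Thus the
right side of \eqref{lower} is $\lesssim D(x)^j$, and $|\eta|\lesssim1$ on
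the lower ray.

If $\sup|\eta|$ exceeds these two bounds, then by the maximum modulus
principle it is attained at a point $z\ne0$ of the upper ray. There the
radial derivative of $|\eta|$ vanishes and the angular derivative is
nonnegative. This means that $z\eta'=-i\beta\eta$ with $\beta\ge0$. The
equation for $\eta$ is
\[
z\eta'+Q\eta=\frac b{(z-N)^j},\qquad Q=M-z+\frac{jz}{z-N},
\]
and $\Im Q=-(1+jN/d^2)\Im z\le0$. So $|Q-i\beta|\ge|Q|$, and
$|\eta(z)|\le d/|Q|$. In our two cases
\[
Q=-\frac{(z-z_+)(z-z_-)}{z-N}\qquad\text{and}\qquad Q=N+1-z ,
\]
where $z_\pm=N+\frac12\pm\sqrt{N+\frac14}\asymp N$. On the upper ray
$\phi_0\le\arg z<\pi$, so $|z-r|\asymp|z|+r$ for every $r>0$. Hence
$|Q|\asymp d$, and the proof is complete.
\end{proof}

The equation in the lemma is the Stein equation of the gamma distribution,
and the argument at the boundary maximum is that of Jack's lemma
\cite{Jack}.

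We now consider functions which are holomorphic inside $\Sigma$ and extend
continuously to $\Sigma$ together with their derivative. Let $Y$ and $Z$ be
the Banach spaces of such functions with the norms
\[
\|g\|_Y=\sup_\Sigma\,(d|g|+d^2|g'|),\qquad
\|h\|_Z=\sup_\Sigma\,(|h|+d|h'|).
\]
Note that $\|f_0\|_Y=2$.

\begin{lemma}\label{linear}
For $h\in Z$ there are $g\in Y$ and $m\in\C$, depending linearly on $h$,
such that
\begin{equation}\label{lin}
zg'+(N-z+2zf_0)g=h-m,\qquad \|g\|_Y+|m|\lesssim\|h\|_Z .
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|h\|_Z=1$. For $\psi=(z-N)^2g$ the equation reads
\[
z\psi'+(N-z)\psi=b,\qquad b=(z-N)^2(h-m).
\]
We choose $m$ so that the integral in \eqref{solv}, with $M=N$, vanishes.
By Cauchy's theorem and the estimate of $d$ on the lower ray,
\begin{gather*}
\int_0^{\omega\infty}\zeta^{N-1}e^{-\zeta}(\zeta-N)^2\,d\zeta=N\Gamma(N),\\
\int_0^{\omega\infty}|\zeta^{N-1}e^{-\zeta}|\,d(\zeta)^2\,|d\zeta|
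\lesssim(\cos\epsilon)^{-N}N\Gamma(N).
\end{gather*}
As $N\epsilon^2\lesssim1$, we get $|m|\lesssim1$. Hence $|b|\lesssim d^2$
and $|b'|\lesssim d$. Define $\psi$ by \eqref{psi} with $M=N$.
Lemma~\ref{stein} gives $|\psi|\lesssim d$.

By the second formula in \eqref{psi}, $\psi'$ is continuous in $\Sigma$.
Differentiating the equation and integrating from $0$, we find
\[
z^{N+1}e^{-z}\psi'(z)=\int_0^z\zeta^Ne^{-\zeta}(b'+\psi)\,d\zeta .
\]
The left side tends to zero along the lower ray, because
$z\psi'=b+(z-N)\psi$ grows at most polynomially. So Lemma~\ref{stein}
applies to $\psi'$, with $(M,j)=(N+1,0)$ and right-hand side $b'+\psi$. It
gives $|\psi'|\lesssim1$. The two bounds imply $\|g\|_Y\lesssim1$.
\end{proof}

\begin{proposition}\label{profile}
There is $\delta=\delta(\phi_0)>0$ such that, if $\phi\ge\phi_0$ and
$\nu\le\delta\sqrt n$, then \eqref{prof} has a smooth solution of the form
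\eqref{ansatz} with the following properties. For each $k\ge0$ the function
$(1+|y|)^{k+1}|\nabla^kW|$ is bounded, and
\begin{equation}\label{asym}
\sigma^{-1}\Im W=a\,\frac y{|y|^2}+O(|y|^{-3})\qquad(|y|\to\infty),
\end{equation}
where $3<a<5$ and $|a-4|\lesssim\nu/\sqrt n$.
\end{proposition}

\begin{proof}
For $f_1,f_2\in Y$ let
\[
I(f_1,f_2)(z)=\int_z^\infty f_1^\#(\zeta)\big(f_2(\zeta)+2\zeta
f_2'(\zeta)\big)\,d\zeta .
\]
The integrand is $O(|\zeta|^{-2})$, so the path to infinity in $\Sigma$ is
immaterial. The function $f=f_0+g$ solves \eqref{ode} if $g$ solves the
equation in \eqref{lin}, for some constant $m$, with
\[
h=H(g):=-zg^2+\nu\bar c\,I(f_0+g,f_0+g).
\]
We claim that
\begin{equation}\label{bil}
\|zf_1f_2\|_Z\lesssim\|f_1\|_Y\|f_2\|_Y,\qquad
\|I(f_1,f_2)\|_Z\lesssim N^{-1/2}\|f_1\|_Y\|f_2\|_Y .
\end{equation}
The first bound follows from $|z|\lesssim d^2$ and $d\gtrsim1$. For the
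second, let $f_1,f_2$ have norm one. By \eqref{geom},
\[
|I'|\lesssim\frac{|z|+N}{d^2d^\#},\qquad
\frac{|z|+N}{d\,d^\#}\lesssim\frac1{\sqrt N},\qquad
\frac{|z|+N}{d^2d^\#}\lesssim\frac1{d^2}+\frac1{(d^\#)^2}.
\]
The first two inequalities give $d|I'|\lesssim N^{-1/2}$. Both $d^2$ and
$(d^\#)^2$ are $\gtrsim(|z|-N)^2+N$. Integrating radially, we get
\[
|I|\lesssim\int_0^\infty\frac{dr}{(r-N)^2+N}\lesssim N^{-1/2},
\]
which proves \eqref{bil}.

On the ball $\|g\|_Y\le r\le1$ we thus have
$\|H(g)\|_Z\lesssim r^2+\nu/\sqrt n$, and $H$ has Lipschitz constant
$\lesssim r+\nu/\sqrt n$. Compose $H$ with the solution operator of
Lemma~\ref{linear}. If $\delta$ is small and $r$ is a suitable multiple of
$\nu/\sqrt n$, the composition is a contraction of the ball into itself.
Its fixed point satisfies $\|g\|_Y+|m|\lesssim\nu/\sqrt n$.

The function $f=f_0+g$ is smooth on the ray $\arg z=\phi$ up to $z=0$.
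Indeed, suppose $h=H(g)$ is of class $C^k$ there. Then so are $g$ and
$zg'$, by \eqref{psi} and \eqref{lin}. The derivative $h'$ is a polynomial
in $z$, $f$, $\bar f$, $g$, $zf'$ and $zg'$, so $h$ is of class $C^{k+1}$.
Hence $W$ is smooth. Cauchy's estimates give $f^{(k)}(z)=O(|z|^{-k-1})$ on
this ray, and the bounds on $\nabla^kW$ follow.

Finally, $H(g)$, $zg'$ and $(N+2zf_0)g$ are $O(1/|z|)$ at infinity. So
\eqref{lin} gives $zf=1+m+O(1/|z|)$. Since
$\sigma^{-1}\Im W=\Re(cf)\,y$, we obtain \eqref{asym} with
$a=4(1+\Re m)$. After decreasing $\delta$ we have $3<a<5$.
\end{proof}

\begin{remark}
The gain $n^{-1/2}$ in \eqref{bil} has a simple source. The poles of $f_0$
and $f_0^\#$ are at a distance of order $n$ from each other, while the
linear problem needs to approach them only to a distance of order
$\sqrt n$. So one factor in the coupling term is always small.
\end{remark}

\section{Formation of vacuum}\label{sec4}

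Let $W$ be given by Proposition~\ref{profile}. From now on constants may
depend on $n$, $\nu$, $A$ and $\gamma$. We call a vector field radial if it
commutes with all orthogonal transformations; for $n=1$ this means that it
is odd. Radial fields are curl-free. Let $X$ be the space of continuous
radial fields $\R^n\to\C^n$ tending to zero at infinity, with the supremum
norm. Let $X^1\subset X$ consist of the fields whose gradient is also
continuous and tends to zero, with the $C^1$ norm. We regard both as real
Banach spaces.

For $-1\le t<0$ put $s=-\log\tau$ and
\begin{equation}\label{wV}
w(x,t)=\tau^{-1/2}\big(W(y)+V(y,s)\big).
\end{equation}
Then \eqref{B} takes the form
\begin{equation}\label{Veq}
V_s=\bar c\,\Delta V-\tfrac12y\cdot\nabla V-\tfrac12V+\cK V+\cN,
\end{equation}
where
\begin{align}
\cK V&=-B(W)\cdot\nabla V-B(V)\cdot\nabla W,\notag\\
\cN&=-B(V)\cdot\nabla V-e^{-s}P\,\sigma^{-1}\Im(W+V).\label{N}
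\end{align}
We will remove the growing modes of this equation by adjusting finitely
many parameters in the initial data. This is a standard device in the
construction of blow-up solutions, see for example \cite{BK}.

\begin{lemma}\label{semi}
Equation \eqref{Veq} with $\cN=0$ defines a strongly continuous semigroup
$S(s)$ on $X$ and on $X^1$. There are $\alpha\in(0,\frac12)$, $\beta>0$ and
a finite-rank projection $\Pi$ in $X$, commuting with $S(s)$, such that
$\Pi X\subset X^1$, the semigroup extends to a group on $\Pi X$, and for
$s>0$
\begin{align*}
\|S(s)(1-\Pi)\|_{X^1\to X^1}&\le Ce^{-(\alpha+\beta)s},\\
\|S(s)(1-\Pi)\|_{X\to X^1}&\le C(1+s^{-1/2})e^{-(\alpha+\beta)s},\\
\|S(-s)\Pi\|_{X\to X^1}&\le Ce^{(\alpha-\beta)s}.
\end{align*}
\end{lemma}

\begin{proof}
Without the term $\cK V$ the solution is
\[
S_0(s)V(y)=e^{-s/2}\big(e^{(1-e^{-s})\bar c\Delta}V\big)(e^{-s/2}y).
\]
Since $\Re\bar c>0$, the heat kernel here satisfies the usual Gaussian
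bounds. So $S_0(s)$ has norm at most $Ce^{-s/2}$ on $X$ and on $X^1$, and
norm at most $Cs^{-1/2}$ from $X$ to $X^1$ for $s\le1$. We also have
\begin{equation}\label{Kdecay}
|\cK V(y)|\le C\|V\|_{X^1}(1+|y|)^{-1}.
\end{equation}
The equation
\[
S(s)=S_0(s)+\int_0^sS_0(s-s')\,\cK S(s')\,ds'
\]
can therefore be solved by iteration. It defines a semigroup which
satisfies the same bounds as $S_0$ for $s\le1$.

The operator $S(1)-S_0(1)$ maps the unit ball of $X$ into a bounded subset
of $X^1$. By \eqref{Kdecay}, the elements of this subset are bounded by
$C(1+|y|)^{-1}$. So the operator is compact in $X$. The spectral radius of
$S_0(1)$ is at most $e^{-1/2}$. Hence, outside the closed disc of that
radius, the spectrum of the complexification of $S(1)$ consists of isolated
eigenvalues of finite algebraic multiplicity.

Choose $\alpha\in(0,\frac12)$ so that the circle of radius $e^{-\alpha}$
misses the spectrum, and let $\Pi$ be the Riesz projection for the part of
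the spectrum outside it. Then $\Pi X=S(1)\Pi X\subset X^1$. The spectral
radius formula gives the exponential bounds in $X$. The stated bounds
follow from these and from the estimates for $s\le1$.
\end{proof}

We state the main result for general $\kappa$.

\begin{theorem}\label{main}
For every $\vartheta\in(0,1)$ there is $\delta>0$ with the following
property. Let $n\ge1$, $A\ge0$, $\gamma\ge1$, and assume
\[
0<\nu/\sqrt\kappa\le\min\{\vartheta,\ \delta\sqrt n\}.
\]
Then there are $T\in(0,\infty)$, $a\in(3,5)$ and a radially symmetric
solution $(\rho,u)$ of \eqref{QNS} in $\R^n\times[0,T)$ such that:
\begin{itemize}
\item[\rm(a)] $\rho-1$ and $u$ belong to $C^\infty([0,T);H^k(\R^n))$ for
every $k$, and they are compactly supported at $t=0$;
\item[\rm(b)] for some constant $K$ and all $(x,t)\in\R^n\times[0,T)$,
\[
K^{-1}\le\frac{\rho(x,t)}{\min\{1,(T-t+|x|^2)^{a/2}\}}\le K;
\]
\item[\rm(c)] $\sqrt{T-t}\,\sup_x|u(x,t)|$ has a finite positive limit as
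$t\to T$.
\end{itemize}
\end{theorem}

\begin{proof}
We take $\kappa=1$ and $\phi_0=\arccos\vartheta$, and let $\delta$, $W$ and
$a$ be as in Proposition~\ref{profile}. We first construct a solution for
$-1\le t<0$ with the pressure $\lambda^2p$, where $\lambda>0$ is small.

\medskip\noindent\emph{The self-similar density.}
Let $U$ and $L$ be the real fields associated with $W$ by \eqref{ul}. Let
$\Theta$ be the radial function with $\nabla\Theta=L$ and $\Theta(0)=0$. By
Lemma~\ref{eff}, the fields $\tau^{-1/2}U(y)$ and $\tau^{-1/2}L(y)$ satisfy
the first equation in \eqref{pair}. This says that
$\frac12y\cdot L+\dv U+U\cdot L$ is constant. Letting $y\to\infty$ and
using \eqref{asym}, we find
\begin{equation}\label{const}
\tfrac12y\cdot L+\dv U+U\cdot L=a/2 .
\end{equation}
Therefore $q_*(x,t)=\frac a2\log\tau+\Theta(y)$ satisfies
\begin{equation}\label{qstar}
\partial_tq_*=-\tau^{-1}(\dv U+U\cdot L)(y),\qquad
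q_*=\tfrac a2\log(\tau+|x|^2)+O(1),
\end{equation}
where the second relation again follows from \eqref{asym}.

\medskip\noindent\emph{The density of a perturbed flow.}
Radial fields of class $C_c^\infty$ are dense in $X$. So there is a linear
map $E$ from $\Pi X$ into such fields with $\Pi E\theta=\theta$. Let
$\chi\in C_c^\infty(\R^n)$ be a radial function equal to $1$ in the unit
ball. For $R\ge1$ put $V_R=(\chi(\cdot/R)-1)W$, so that
$\|V_R\|_{X^1}\le C/R$.

The unknown will be a pair $(V,\theta)$, with $V\in C([0,\infty);X^1)$ and
$\theta\in\Pi X$. We use the norm
\[
\|(V,\theta)\|=\sup_{s\ge0}e^{\alpha s}\|V(s)\|_{X^1}+\|\theta\|_X .
\]
Given a pair of norm at most $1$, define $w$ by \eqref{wV} and $u,\ell$ by
\eqref{ul}. The intended initial value of $w$ is the radial field
\[
w_{\rm in}=W+V_R+E\theta\in C_c^\infty .
\]
Let $q_{\rm in}\in C_c^\infty$ be the radial function with
$\nabla q_{\rm in}=\sigma^{-1}\Im w_{\rm in}$, and set
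\begin{equation}\label{q}
q(x,t)=q_{\rm in}(x)-\int_{-1}^t(\dv u+u\cdot\ell)(x,t')\,dt',\qquad
P=\lambda^2p'(e^q).
\end{equation}
The integrand differs from its value for $V=0$ by at most
$C\tau^{-1}\|V(s)\|_{X^1}\le C\tau^{\alpha-1}$, which is integrable in
time. By \eqref{qstar},
\begin{equation}\label{qbound}
\Big|\,q(x,t)-\frac a2\log\frac{\tau+|x|^2}{1+|x|^2}\Big|\le C_R .
\end{equation}
In particular $q\le C_R$. In the same way, the functions $q$ belonging to
two pairs differ, in the supremum norm, by at most $C$ times the distance
between the pairs. Since $p'(e^q)=A\gamma e^{(\gamma-1)q}$ with
$\gamma\ge1$, the function $P$ is bounded by $C_R\lambda^2$. It depends on
the pair with Lipschitz constant $C_R\lambda^2$.

Now define $\cN$ by \eqref{N}. On the ball $\|(V,\theta)\|\le r\le1$ we
have
\begin{equation}\label{Nbound}
\sup_{s\ge0}e^{\alpha s}\|\cN(s)\|_X\le Cr^2+C_R\lambda^2 ,
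\end{equation}
and in this norm $\cN$ has Lipschitz constant $Cr+C_R\lambda^2$.

\medskip\noindent\emph{The fixed point.}
Consider the map $(V,\theta)\mapsto(\tilde V,\tilde\theta)$ given by
\begin{align*}
\tilde\theta&=-\Pi V_R-\int_0^\infty S(-s')\Pi\cN(s')\,ds',\\
\tilde V(s)&=S(s)(1-\Pi)(V_R+E\tilde\theta)
+\int_0^sS(s-s')(1-\Pi)\cN(s')\,ds'\\
&\qquad-\int_s^\infty S(s-s')\Pi\cN(s')\,ds' .
\end{align*}
By Lemma~\ref{semi} and \eqref{Nbound}, on the ball of radius $r$ this map
is bounded by $C(R^{-1}+r^2)+C_R\lambda^2$ and has Lipschitz constant
$Cr+C_R\lambda^2$. We choose $r$ small and then $R$ large. For all
sufficiently small $\lambda$, the map is then a contraction of the ball
into itself.

At the fixed point, the formula for $\theta$ gives $V(0)=V_R+E\theta$, and
\[
V(s)=S(s)V(0)+\int_0^sS(s-s')\cN(s')\,ds' .
\]
Thus $w\in C([-1,0);X^1)$ is a mild solution of \eqref{B}, with
$w(\cdot,-1)=w_{\rm in}$ and with $P$ given by \eqref{q}.

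\medskip\noindent\emph{Return to the original variables.}
By Lemma~\ref{eff}, the fields $u$ and $\ell$ satisfy \eqref{pair} in the
sense of distributions. Comparing the first of these equations with
\eqref{q}, we see that $\nabla q-\ell$ does not depend on time. It vanishes
at $t=-1$, so $\nabla q=\ell$. Hence $\rho=e^q$ satisfies \eqref{cont}, and
$(\rho,u)$ solves \eqref{QNS} with the pressure $\lambda^2p$.

To check the regularity, fix $t_1<0$. On $[-1,t_1]$ the functions $w$,
$\nabla w$ and $q$ are bounded. Regarding \eqref{B} as a linear equation
for $w$ with bounded coefficients and data in $C_c^\infty$, we get
$w\in C([-1,t_1];H^1)$. Then $q\in C([-1,t_1];L^2)$ by \eqref{q}. Suppose
that $w$ is continuous with values in $H^k$ for some real $k\ge1$. The
usual product and composition estimates show that
$B(w)\cdot\nabla w+P\ell$ is bounded in $H^{k-1}$. Duhamel's formula then
shows that $w$ is continuous with values in $H^{k+1/2}$. So $w$ and $q$ lie
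in every $H^k$, and the equations give smoothness in time.

The two-sided bound on $\rho$ is \eqref{qbound}. Moreover
$\sqrt\tau\,u(\sqrt\tau\,y,t)\to U(y)$ uniformly as $t\to0$. The field $U$
is not identically zero, since $\dv U(0)=a/2$ by \eqref{const}. Finally,
\[
\rho(x/\lambda,\,t/\lambda^2-1),\qquad
\lambda^{-1}u(x/\lambda,\,t/\lambda^2-1)
\]
solve \eqref{QNS} with the pressure $p$ for $0\le t<T=\lambda^2$. They have
the properties (a), (b) and (c).
\end{proof}

\begin{remarks}
(i) Take $\vartheta=\frac12$ and $\delta_0=\min\{\frac12,\delta\}$. The
theorem then applies in all dimensions whenever
$\nu\le\delta_0\sqrt\kappa$. If only $\kappa>\nu^2$ is assumed, take
$\vartheta=\nu/\sqrt\kappa$. The theorem then applies for all
$n\ge\delta^{-2}$.

(ii) In the proof, $\lambda$ may be arbitrarily small while $w_{\rm in}$
stays in a bounded subset of $C_c^\infty$. After rescaling, the initial
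value of
\[
\int_{\R^n}\big(\rho|u|^2+|\nabla\sqrt\rho|^2+|\rho-1|\big)\,dx
\]
is $O(\lambda^{n-2})$. So for $n\ge3$ vacuum forms from data of arbitrarily
small energy.

(iii) Finitely many parameters in the data were adjusted. We make no claim
that these singularities are stable.
\end{remarks}

\section{Additional comments on the range of parameters}\label{sec5}

When the roots of \eqref{roots} are real, the polynomial \eqref{poly} has
zeros at all negative times, and it no longer describes a first appearance
of vacuum. In that case Lemma~\ref{eff} gives a maximum principle, as in
the works quoted in the introduction. We include the short argument, since
it shows that the condition $\vartheta<1$ in Theorem~\ref{main} cannot be
relaxed to allow $\vartheta>1$.

\begin{proposition}\label{novac}
Let $\kappa<\nu^2$, $n\ge1$ and $T<\infty$. Let $(\rho,u)$ be a solution of
\eqref{QNS} with $\rho-1,\,u\in C^1([0,T);H^k)$ for every $k$. Assume that
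$\rho$ is positive and bounded, and that $u$ is curl-free. Then
$\inf_{\R^n\times[0,T)}\rho>0$.
\end{proposition}

\begin{proof}
The roots $c_\pm$ of \eqref{roots} are positive and distinct. By
Lemma~\ref{eff}, each component of $w_\pm=u+c_\pm\ell$ solves a real scalar
parabolic equation. Its source term is a component of
\[
-p'(\rho)\ell=-p'(\rho)\,\frac{w_+-w_-}{c_+-c_-},
\]
and $p'(\rho)$ is bounded. By the maximum principle and Gronwall's
inequality, $w_\pm$ are bounded on $[0,T)$, and hence so are $u$ and
$\ell$. Duhamel's formula for \eqref{weq} now gives
\[
\|\nabla w_\pm(t)\|_\infty\le C+C\int_0^t(t-t')^{-1/2}
\|\nabla w_\pm(t')\|_\infty\,dt' .
\]
So $\nabla w_\pm$ are bounded as well. By \eqref{cont}, $(\log\rho)_t$ is
bounded.
\end{proof}

Theorem~\ref{main} also applies to the viscous quantum hydrodynamic model
of \cite{CD,GJV}, without the electric field and the relaxation term:
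\begin{equation}\label{QHD}
\begin{aligned}
&\rho_t+\dv J=\nu\Delta\rho,\\
&J_t+\dv(J\otimes J/\rho)+\nabla p(\rho)
 =\nu\Delta J+\varepsilon^2\dv(\rho\nabla^2\log\rho).
\end{aligned}
\end{equation}
The link between the two systems is known, see \cite{J}, and for curl-free
flows it can be read off from Lemma~\ref{eff}. Take
$\kappa=\nu^2+\varepsilon^2$ and $c=\nu+i\varepsilon$. Then \eqref{weq} and
the continuity equation give
\[
(\rho w)_t+\dv(\rho\,\bar w\otimes w)+\nabla p=\bar c\,\Delta(\rho w),
\]
with the divergence taken in the index of $\bar w$. The real part of this
identity is the second equation in \eqref{QHD}, with
$J=\rho u+\nu\nabla\rho$. The first equation in \eqref{QHD} is the
continuity equation. Thus the particle density in \eqref{QHD} can lose its
strict positivity in finite time, in spite of the diffusion term
$\nu\Delta\rho$. This happens in every dimension if
$\nu\le\delta_0\varepsilon$, and for all $\nu,\varepsilon>0$ in
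sufficiently high dimension.

\end{document}
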